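\documentclass[12pt]{amsart}
\usepackage{amsfonts,amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\sT}{\mathsf T}
\newcommand{\sS}{\mathsf S}
\newcommand{\Breg}{B_{\mathrm{reg}}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title[Large gaps for singular values]{Large gap asymptotics on several intervals for singular values of products of Ginibre random matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
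By the work of Akemann, Ipsen and Kieburg and of Kuijlaars and Zhang, the smallest squared singular values of a product of $M$ complex Ginibre matrices converge to the determinantal process with the Meijer $G$-kernel. Strahov identified the probability that a union of intervals $J$ is free of particles with the tau-function of an isomonodromic system of rank $M+1$. For $M\geq2$ its large gap asymptotics was known only for $J=(0,s)$. We find it for every $M$ and every finite union of intervals, including the theta function oscillations and the multiplicative constant. No arithmetic condition on the endpoints is needed, and the error is uniform when the intervals move apart. The answer is expressed through the conformal geometry of a half-plane with slits along a ray. The theorem also covers the kernels of the Cauchy matrix chain and of Muttalib--Borodin ensembles with a rational parameter.
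\end{abstract}
\maketitle

\section{Introduction}
A main reason for deriving differential equations for gap probabilities is to learn how these probabilities decay when the gaps become large. For one interval the logarithm of the probability has an expansion in powers of the length, with a logarithmic term. For several intervals it also oscillates, because the number of particles trapped between two gaps is an integer.

The classical example is the sine kernel. Widom \cite{Widom} found the leading term for several intervals, and Deift, Its and Zhou \cite{DIZ} described the oscillations by a Riemann theta function. The constant for two intervals was obtained by Fahs and Krasovsky \cite{FK}, and for the Airy kernel by Krasovsky and Maroudas \cite{KM}. Blackstone, Charlier and Lenells \cite{BCL} treated the Bessel kernel on several intervals, up to an undetermined constant. Their formula takes its simplest form under Diophantine and ergodicity assumptions on the endpoints. See \cite{XZZ} for the confluent hypergeometric kernel. All these works concern $2\times2$ Riemann--Hilbert problems and hyperelliptic curves.

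Products of $M$ Ginibre matrices lead to a hard edge kernel of rank $M+1$ \cite{AIK,KZ}. Strahov \cite{Strahov} derived Hamiltonian and isomonodromic equations for its Fredholm determinant on a union of intervals $J$, and raised the question of the decay for $J=(0,s)$. That case was studied by Witte and Forrester \cite{WF} for $M=2$. It was solved for all $M$ by Claeys, Girotti and Stivigny \cite{CGS}, and the constant was computed by Charlier, Lenells and Mauersberger \cite{CLM1,CLM2}. The method of \cite{CGS,CLM1,CLM2} uses the Mellin transform to reach a $2\times2$ problem, and this reduction is special to $J=(0,s)$. To our knowledge, for $M\geq2$ even the leading term was not known for any other $J$.

The aim of this paper is to obtain the asymptotics for arbitrary $M$ and $J$. Put $n=M+1$, map $J$ to the ray $\arg z=\pi/n$ by $x\mapsto e^{i\pi/n}nx^{1/n}$, and remove the image from the upper half-plane. If $J$ consists of $m$ intervals away from the origin, our result reads
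$$
\det(1-K_M)_{sJ}=\mathcal C\,s^{-\frac m{4n}}\,e^{-\frac12\mathfrak c\,s^{2/n}}\,\theta\big(s^{1/n}\Omega+q\Omega'\big)\big(1+O(s^{-1/n})\big).
$$
Here $\mathfrak c$ and $\Omega$ are read off from the conformal map that makes the slits horizontal, $\theta$ is the theta function of the Schottky double of the slit half-plane, and $q\Omega'$ and $\mathcal C$ are explicit. A similar formula holds when $J$ also contains an interval $(0,a_0)$.

The proof is a steepest descent analysis in the spirit of \cite{DIZ}, carried out for a scalar half-differential on the Schottky double. Several ingredients come from earlier work. The use of the Szeg\H o kernel for Riemann--Hilbert problems of higher rank and their tau-functions is due to Korotkin \cite{Korotkin}, see also \cite{KK}. Meijer $G$-parametrices were introduced by Bertola and Bothner \cite{BB}. Shrinking discs and scalar reformulations at such an edge appear in \cite{KuM,WZ}. The idea of finding the constant by separating the gaps is that of Fahs and Krasovsky \cite{FK}. We add a maximum principle that gives all the steepest descent inequalities at once, bounds that survive the degeneration of the surface, and the integration of the differential identity in arbitrary genus and rank, without averaging over the oscillations.

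The paper is organized as follows. Section \ref{SecKernels} introduces the kernels. Section \ref{SecMain} states the main result, Theorem \ref{Main}, and specializes it to dilations of a fixed set and to $J=(0,s)$. Section \ref{SecProofs} contains the proofs, and Section \ref{SecConcl} is a short summary.

\section{Singular values of matrix products and Meijer $G$-kernels}\label{SecKernels}
Fix integers $1\leq n_+\leq n_-$ and put $n=n_++n_-$. Let $\nu^+$ and $\nu^-$ be lists of $n_+$ and $n_-$ real numbers with
\begin{equation}\label{param}
\max\nu^+=0,\qquad \min\nu^->-1,
\end{equation}
and let $\nu=(\nu^+,\nu^-)$. In the notation of Luke \cite{Luke}, set
\begin{align*}
f(x)&=G^{n_+,0}_{0,n}(x\,|-\nu^+,-\nu^-)=\frac1{2\pi i}\int\frac{\prod_j\Gamma(-\nu_j^+-t)}{\prod_j\Gamma(1+\nu_j^-+t)}\,x^t\,dt,\\
g(x)&=G^{n_-,0}_{0,n}(x\,|\,\nu^-,\nu^+)=\frac1{2\pi i}\int\frac{\prod_j\Gamma(\nu_j^--t)}{\prod_j\Gamma(1-\nu_j^++t)}\,x^t\,dt.
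\end{align*}
The contours begin and end at $+\infty$ and encircle the poles clockwise. We study
\begin{equation}\label{kernel}
K(x,y)=\int_0^1f(xt)g(yt)\,dt,\qquad F(J)=\det(1-K)_J .
\end{equation}
On bounded sets $|K(x,y)|\leq C(1+|\log x|)^Cy^{-1+\epsilon}$. After a conjugation the kernel is therefore bounded with respect to a finite measure, and classical Fredholm theory applies. Adding a constant to all parameters conjugates $K$, and exchanging $f$ and $g$ transposes it. So the normalizations $\max\nu^+=0$ and $n_+\leq n_-$ cost nothing.

The main example is $\nu^+=(0)$, $\nu^-=(\nu_1,\dots,\nu_M)$. Consider a product of independent complex Ginibre matrices of sizes $N_j\times N_{j-1}$, $1\leq j\leq M$, where $N_j=N_0+\nu_j\geq N_0$. Its squared singular values form a determinantal process \cite{AIK}. After multiplication by $N_0$ their correlation kernel converges to $K=K_M$ as $N_0\to\infty$ \cite{KZ}. Thus $F(J)$ is the gap probability studied in \cite{Strahov}.

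General $n_\pm$ give the one-level kernels of the Meijer $G$ point field of the Cauchy matrix chain \cite{BB}. By the Gauss multiplication formula they also give, after a power change of variable, Wright's generalized Bessel kernel of the Muttalib--Borodin ensemble with any rational parameter \cite{Borodin,Zhang}.

The only large gap result that we use is the following.
\begin{thm}[\cite{Krasovsky,Ehrhardt,DIKZ}]\label{WD}
As $\ell\to\infty$, the Fredholm determinant of the kernel $\frac{\sin(x-y)}{\pi(x-y)}$ on an interval of length $\ell$ equals
$$
c_*\,\ell^{-1/4}e^{-\ell^2/8}(1+o(1)),\qquad c_*=2^{1/3}e^{3\zeta'(-1)}.
$$
\end{thm}

\section{Main results}\label{SecMain}
\subsection{Notation}
Let $0\leq a_0<a_1<\dots<a_{2m}$, and let
$$
J=(0,a_0)\cup\bigcup_{j=1}^m(a_{2j-1},a_{2j})
$$
be nonempty. The first interval is absent if $a_0=0$. We use the variable $u=nx^{1/n}$. In it the endpoints become $b_i=na_i^{1/n}$, and $J$ becomes $I=I_0\cup\dots\cup I_m$, where $I_0=(0,b_0)$ and $I_j=(b_{2j-1},b_{2j})$. Let $\ell_j$ be the length of $I_j$. Let $L$ be the least distance between distinct points of $\{0,b_0,\dots,b_{2m}\}$. Set
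$$
\alpha=\frac{\pi n_+}n,\qquad q=\frac{n_+\sum_j\nu_j^--n_-\sum_j\nu_j^+}n,\qquad e_0=\frac{n^2}{24n_+n_-}-\frac5{48},
$$
and for a list $\mu$ of length $k$ set
$$
h(\mu)=\frac12\Big(k\sum_j\mu_j^2-\Big(\sum_j\mu_j\Big)^2\Big)-\frac{k^2-1}{24}.
$$

\emph{The slit half-plane.} Let $\Gamma_j$ be the closure of $e^{i\alpha}I_j$, let $\Gamma=\bigcup_j\Gamma_j$, and let $D=\{\im z>0\}\setminus\Gamma$. The bank $\arg z=\alpha-0$ of a slit is called \emph{inner}, and the other bank is called \emph{outer}. Let $\cG$ be the conformal map of $D$ onto the upper half-plane with $m$ horizontal slits such that
$$
\cG(z)=z+\frac{\mathfrak c}z+O(z^{-2}),\qquad z\to\infty .
$$
Thus $\im\cG$ vanishes on $\R\cup\Gamma_0$ and is constant on each $\Gamma_j$. For $u\in I$ let $\Delta(u)$ be the inner minus the outer value of $\cG$ at $e^{i\alpha}u$. We extend $\Delta$ continuously to $[0,\infty)$, by zero away from $I$. In particular $\Delta(0)=0$ if $a_0=0$.

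If $a_0=0$, put $\cH=0$. If $a_0>0$, let $\cH$ be the holomorphic function in $D$ with $\cH(\infty)=0$ whose imaginary part is bounded, is $0$ on $\R$, is $\pi$ on $\Gamma_0$, and is constant on each $\Gamma_j$. In this case put
$$
\rho=\lim_{t\downarrow0}\Big(\cH(t)-\cH(-t)-\frac{n^2}{n_+n_-}\log t\Big).
$$
In both cases define $\Omega,\Omega'\in\R^m$ by
$$
\Omega_j=\frac1\pi\im\cG\big|_{\Gamma_j},\qquad \Omega'_j=\frac1\pi\im\cH\big|_{\Gamma_j}-1 .
$$

\emph{Special points.} These are the tips $e^{i\alpha}b_i$ with $b_i>0$, and the origin. If $a_0>0$, the origin counts as two boundary points $o_\pm$, approached from $\pm(0,\infty)$. Each special point $p$ carries a list $\mu_p$ and a local coordinate $\xi$:
$$
\begin{array}{l|l|l}
p&\mu_p&\xi\\ \hline
\text{tip }e^{i\alpha}b&(0,0)&|u-b|^{1/2}\text{ on the inner bank}\\
o\quad(a_0=0)&\nu&z\\
o_\pm\ \ (a_0>0)&\nu^\pm&\pm(\pm z)^{n/n_\pm}
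\end{array}
$$
Put $h_p=h(\mu_p)$ and $\beta_p=\frac{d\cG}{d\xi}(p)$. At a tip $h_p=-1/8$. We will see that $\beta_p>0$.

\emph{Energies.} Let $\Gr(z,z')\sim-\log|z-z'|$ be the Green function of $\{\im z>0\}\setminus\Gamma_0$. It defines an energy inner product on signed measures. Let $\mathbf E$ be the symmetric matrix such that $k\cdot\mathbf Ek$ is the least energy of a measure on $\Gamma_1\cup\dots\cup\Gamma_m$ with mass $k_j$ on $\Gamma_j$. Put
$$
\theta(v)=\sum_{k\in\Z^m}e^{-k\cdot\mathbf Ek+2\pi i\,k\cdot v}.
$$
By Poisson summation $\theta>0$ on $\R^m$. For $1\leq j\leq m$ and $k\geq1$ let $\varpi_{j,k}$ be the image of the measure $\frac{\sqrt{2k}}\pi\cos(k\varphi)\,d\varphi$ on $(0,\pi)$ under $\varphi\mapsto\frac12e^{i\alpha}(b_{2j-1}+b_{2j}+\ell_j\cos\varphi)$. For fixed $j$ these measures are orthonormal for the logarithmic energy. Hence their Gram matrix $\mathbf G$ for the Green energy is the identity plus a matrix with exponentially decaying entries. Put $\mathfrak D=\det\mathbf G>0$. If $m=0$, then $\theta=\mathfrak D=1$.

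\subsection{The asymptotic formula}
Define
\begin{align*}
\mathcal C(I)&=c_*^m\,\mathfrak D^{-1/2}\prod_{j=1}^m\ell_j^{-1/8}\prod_p\beta_p^{h_p}\times
\begin{cases}1,&a_0=0,\\ b_0^{e_0}e^{q^2\rho/2},&a_0>0,\end{cases}\\
\mathcal A(I)&=\mathcal C(I)\,\exp\Big(-\frac{\mathfrak c}2+q\Delta(0)\Big)\,\theta(\Omega+q\Omega').
\end{align*}
\begin{thm}\label{Main}
Assume \eqref{param}. There is a constant $C_\nu\neq0$, depending only on $\nu^+$ and $\nu^-$, with the following property. For each $m$ and each $\kappa\geq1$, as $L\to\infty$,
$$
F(J)=\begin{cases}\mathcal A(I)\,(1+O(1/L)),&a_0=0,\\ C_\nu\,\mathcal A(I)\,(1+O(1/L)),&a_0>0,\end{cases}
$$
uniformly over all $J$ with $\max_j\ell_j\leq\kappa L$.
\end{thm}
\noindent\textbf{Remarks.}\\
a) The distances between the intervals are not bounded above in terms of $L$.\\
b) The constant $C_\nu$ does not depend on $m$, so it is fixed by the case $J=(0,s)$. For Ginibre products and for Wright's kernel it is therefore known explicitly, see Section \ref{SecOne}.\\
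c) The function $\Delta$ solves the linear integral equation \eqref{exit} below, and $\mathfrak c=\frac{\sin\alpha}\pi\int_I\Delta(u)\,du$. The number $\mathfrak D$ is a relative of Schiffer's Fredholm determinant of a multiply connected domain \cite{Schiffer}.

\subsection{Dilations of a fixed set}
Replacing $J$ by $sJ$ multiplies $I$ by $\lambda=s^{1/n}$. Then $\mathfrak c$ is multiplied by $\lambda^2$, and $\Delta(0)$ and $\Omega$ by $\lambda$. The number $\beta_p$ is multiplied by $\lambda^{1/2}$ at a tip and by $\lambda^{-n_\mp/n_\pm}$ at $o_\pm$, and $\rho$ decreases by $\frac{n^2}{n_+n_-}\log\lambda$. The quantities $\beta_o,\Omega',\mathbf E,\mathfrak D$ do not change. So Theorem \ref{Main} gives the following.
\begin{cor}\label{Cor}
Fix $J$. If $a_0>0$, then as $s\to\infty$
$$
F(sJ)=C_\nu\,\mathcal C(I)\,s^{\frac1n(c_\nu-\frac m4)}e^{-\frac12\mathfrak c\,s^{2/n}+q\Delta(0)s^{1/n}}\theta\big(s^{1/n}\Omega+q\Omega'\big)\big(1+O(s^{-1/n})\big),
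$$
where
$$
c_\nu=\frac{n^2}{n_+n_-}\Big(\frac1{24}-\frac{q^2}2\Big)-\frac16-\frac{n_-}{n_+}h(\nu^+)-\frac{n_+}{n_-}h(\nu^-).
$$
If $a_0=0$, the same formula holds with $C_\nu$ replaced by $1$ and $c_\nu$ by $0$.
\end{cor}
\noindent\textbf{Remark.} For Ginibre products $q=\frac1{M+1}\sum_j\nu_j$ and $c_\nu=\frac{M-1}{12}-\frac12\sum_j\nu_j^2$. For $M=1$ the power of $s$ is $-(m+2\nu_1^2)/8$, the value found in \cite{BCL} for generic endpoints.

\subsection{The special case $J=(0,s)$}\label{SecOne}
Here $m=0$ and $b_0=ns^{1/n}$. Put $\epsilon_\pm=n_\pm/n$ and $t=b_0\,\epsilon_+^{-\epsilon_+}\epsilon_-^{-\epsilon_-}$. Then
$$
z=(\cG-\epsilon_-t)^{\epsilon_+}(\cG+\epsilon_+t)^{\epsilon_-},\qquad \cH=\log\frac{\cG-\epsilon_-t}{\cG+\epsilon_+t}.
$$
Hence $\mathfrak c=\epsilon_+\epsilon_-t^2/2$, $\Delta(0)=t$, $\rho=-\log t/(\epsilon_+\epsilon_-)$ and $\beta_{o_\pm}=t^{-n_\mp/n_\pm}$. At the tip $\beta=t(2\epsilon_+\epsilon_-/b_0)^{1/2}$. So
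$$
F((0,s))=C_\nu\,(2\epsilon_+\epsilon_-)^{-\frac1{16}}\big(\epsilon_+^{\epsilon_+}\epsilon_-^{\epsilon_-}\big)^{e_0+\frac1{16}}\;t^{c_\nu}e^{-\frac14\epsilon_+\epsilon_-t^2+qt}\big(1+O(1/t)\big).
$$
For Ginibre products and for Wright's kernel this is the expansion of \cite{CGS}. Its constant factor was expressed through the Barnes $G$-function in \cite{CLM2} and \cite{CLM1}, respectively, and the last formula converts those values into $C_\nu$.

\section{Proofs}\label{SecProofs}
We first express the derivatives of $\log F$ through a matrix $Y$, and describe $Y$ near the special points. We then approximate it by the Szeg\H o kernel of the double of $D$, and integrate.

\subsection{Solutions of the Meijer equation}
Write $\vartheta=x\frac d{dx}$ and $\sT^ky(x)=y(e^{2\pi ik}x)$. For a list $\mu$ of length $k$ put
$$
U_\mu(w)=G^{k,0}_{0,k}(w\,|-\mu),\qquad\gamma_\mu=\sum_j\mu_j+\frac{k-1}2,
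$$
$$
\mathsf P_\mu=\prod_j\frac{e^{-i\pi\mu_j}\sT^{-1/2}-e^{i\pi\mu_j}\sT^{1/2}}{2\pi i}.
$$
As $w\to\infty$ with $|\arg w|\leq(k+1)\pi-\epsilon$, there is an expansion in powers of $w^{-1/k}$,
\begin{equation}\label{Uas}
U_\mu(w)\sim\frac{(2\pi)^{(k-1)/2}}{\sqrt k}\,w^{-\gamma_\mu/k}e^{-kw^{1/k}}\Big(1+\frac{h(\mu)}{kw^{1/k}}+\cdots\Big),
\end{equation}
which can be differentiated \cite[Section 5.7]{Luke}. The coefficient $h(\mu)$ is found by substitution into $\prod_j(\vartheta+\mu_j)U_\mu=(-1)^kwU_\mu$.

The reflection formula for the gamma function gives $f=\mathsf P_{\nu^-}U_\nu$ and $g=\mathsf P_{-\nu^+}U_{-\nu}$. Let $f_-$ be the term of $f$ that contains $\sT^{n_-/2}$, and let $f_+=f-f_-$. Put $\gamma=\gamma_\nu$. By \eqref{Uas}, for $u=nx^{1/n}\to\infty$ near the positive axis,
\begin{equation}\label{fgas}
\begin{split}
f_\pm&=c_1u^{-\gamma}e^{\mp i(\pi q+(\pi-\alpha)/2)}\exp(ue^{\pm i\alpha})(1+O(1/u)),\\
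g&=c_2u^{\gamma+1-n}\sum_\pm e^{\pm i(\pi q+\alpha/2)}\exp(-ue^{\pm i\alpha})(1+O(1/u)),
\end{split}
\end{equation}
where $c_1,c_2>0$ and $c_1c_2=n^{n-2}/2\pi$.

Let $\mathsf p(t)=\prod_j(t+\nu_j)$. Then $f$ and $f_\pm$ solve
\begin{equation}\label{ode}
\mathsf p(\vartheta)y=(-1)^{n_+}xy,
\end{equation}
and $g$ solves the same equation with $\mathsf p(-\vartheta)$. Put $\vec y=(y,\vartheta y,\dots,\vartheta^{n-1}y)^T$, and define the vector $\vec\psi$ by
$$
\vec\psi(x')^T\vec y(x)=(-1)^{n_+}\frac{\mathsf p(\vartheta_x)-\mathsf p(-\vartheta_{x'})}{\vartheta_x+\vartheta_{x'}}\,y(x)g(x').
$$
For a solution of \eqref{ode}, the operator $\vartheta_x+\vartheta_{x'}$ maps this expression to $(x-x')y(x)g(x')$. In particular $[y]:=\vec\psi(x)^T\vec y(x)$ is a constant.

\begin{prop}\label{Pairing}
We have $K(x,x')=\vec\psi(x')^T\vec f(x)/(x-x')$ and $[f_\pm]=\pm\frac1{2\pi i}$. Moreover, $[\sT^kf]=0$ for $k\in\Z$, and $[\sT^kU_\nu]=0$ for $k\in\frac{n_-}2+\Z$ with $|k|<\frac{n_-}2$.
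\end{prop}
\begin{proof}
If $\min\nu^->0$, then $\vec\psi(tx')^T\,\sT^k\vec f(tx)\to0$ as $t\to0$. This gives the formula for $K$ and $[\sT^kf]=0$. Both extend to \eqref{param} by analyticity in $\nu^-$. For the other claims let $x\to+\infty$. The branches $\sT^kU_\nu$ in question are exponentially smaller than $e^{u\cos\alpha}$, so $[\sT^kU_\nu]=0$. In $[f_+]$ the lower term of $g$ in \eqref{fgas} contributes $o(1)$, because $e^{in\alpha}=e^{-in\alpha}$. The upper term contributes in the limit
$$
(-1)^{n_+}n\,(ue^{i\alpha}/n)^{n-1}\,c_1c_2\,u^{1-n}e^{i(\alpha-\pi/2)}=\frac1{2\pi i}.
$$
Finally $[f_-]=[f]-[f_+]$.
\end{proof}

Now regard $x=(-1)^{n_+}(z/n)^n$ as a function of $z$, and put $\delta=\pi/4n$. We choose a solution $y$ of \eqref{ode} in each of five sectors:
$$
\begin{array}{ll}
\delta<\arg z<\alpha-\delta:&f,\text{ with }u=e^{-i\alpha}z,\\
|\arg z-\alpha|<\delta:&f_+,\text{ with }u=e^{-i\alpha}z,\\
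\alpha+\delta<\arg z<2\pi-\alpha-\delta:&U_\nu\big((e^{-i\pi}z/n)^n\big),\\
|\arg z+\alpha|<\delta:&f_-,\text{ with }u=e^{i\alpha}z,\\
-\alpha+\delta<\arg z<\delta:&f,\text{ with }u=e^{i\alpha}z.
\end{array}
$$
In each closed sector, $y$ is a combination of branches of $U_\nu$ to which \eqref{Uas} applies. One of them has the exponential factor $e^z$. The others have factors $e^{z'}$, where $z'=e^{2\pi ik/n}z$ and
\begin{equation}\label{sub}
|\arg z'|\geq|\arg z|+2\delta
\end{equation}
for the principal arguments. Put $\vec\phi(z)=\mathrm{const}\cdot z^\gamma\vec y$, with the constant chosen in each sector so that the first component is asymptotic to $e^z$. Then $\vec\phi=O(z^{n-1}e^z)$. The $n$ vectors $\vec\phi(z)$ over a given $x$ are independent, since their exponential factors are distinct. Across each of the five rays the jump of $\vec\phi$ is $z^\gamma$ times a solution, and its first component is $o(e^z)$. Hence
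\begin{equation}\label{stokes}
\vec\phi_+(z)-\vec\phi_-(z)=\sum_{z'}c_{z'}\,\vec\phi_-(z'),
\end{equation}
with constant coefficients, the sum being over the rotated points that satisfy \eqref{sub}.

To describe the behaviour at $w=0$, let $\mathsf m_\mu(t)=\#\{j:t+\mu_j\in\Z_{\geq0}\}$. Let $\cM_\mu$ be the space of series $\sum_tw^tP_t(\log w)$ that converge near $0$, where $P_t$ is a polynomial of degree less than $\mathsf m_\mu(t)$ (so $P_t=0$ if $\mathsf m_\mu(t)=0$). By the residue theorem $U_\mu\in\cM_\mu$ and $f\in\cM_{\nu^+}$.

\begin{prop}\label{Module}
Let $c>0$. Every $y\in\cM_\mu$ can be written as
$$
y(w)=\sum_{j=0}^{k-1}r_j(w)\,(\vartheta^jU_\mu)(cw)
$$
with $r_j$ holomorphic at $0$. If all branches of $y$ are holomorphic for $0<|w|<w_0$, then the $r_j$ are holomorphic for $|w|<w_0$.
\end{prop}
\begin{proof}
The space $\cM_\mu$ is a finitely generated module over the ring of convergent power series. The quotient $\cM_\mu/w\cM_\mu$ has dimension $k$. On it $\vartheta$ has one Jordan block for each eigenvalue $t$, of size $\mathsf m_\mu(t)-\mathsf m_\mu(t-1)$. The pole of $\prod_j\Gamma(-\mu_j-t)$ at $t$ has order exactly $\mathsf m_\mu(t)$. So the polynomial $P_t$ of $U_\mu(cw)$ has the largest allowed degree, and $U_\mu(cw)$ is a cyclic vector in the quotient. Nakayama's lemma gives the first claim. For the second, apply $\sT^i$ for $0\leq i<k$. The matrix of the resulting linear system for the $r_j$ is the Wronskian matrix of $k$ consecutive branches of $U_\mu$. These are independent by \eqref{Uas}, so the matrix is invertible for $w\neq0$.
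\end{proof}

\subsection{The matrix $Y$}
Suppose that $F(J)\neq0$. As in \cite{Strahov}, put $\cQ=(1-K)^{-1}\vec f$ and $\mathcal P=(1-K^T)^{-1}\vec\psi$, with integration over $J$. The theory of integrable operators \cite{IIKS} gives
$$
Y(x):=1+\int_J\frac{\cQ(t)\vec\psi(t)^T}{x-t}\,dt,\qquad Y(x)^{-1}=1-\int_J\frac{\vec f(t)\mathcal P(t)^T}{x-t}\,dt,
$$
together with $Y\vec f=\cQ$ and $\vec\psi^{\,T}Y^{-1}=\mathcal P^T$. The resolvent kernel is $R(x,x')=\mathcal P(x')^T\cQ(x)/(x-x')$. On $J$ we have $Y_+\vec y-Y_-\vec y=-2\pi i[y]\cQ$ for each solution $y$ of \eqref{ode}. By Proposition \ref{Pairing}, the factor $Y$ therefore creates no jumps of $Y\vec\phi$ except on $\Gamma$ and its conjugate $\overline\Gamma$. There
\begin{equation}\label{slitjump}
Y_+\vec f_+=-Y_-\vec f_-,\qquad Y_-\vec f_+=Y_+\vec f_++\cQ,\qquad -Y_+\vec f_-=Y_+\vec f_+-\cQ .
\end{equation}
The values $Y_+\vec f_+$ and $Y_-\vec f_-$ belong to the outer banks of $\Gamma$ and $\overline\Gamma$. The other two values belong to the inner banks.

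\begin{prop}\label{DiffId}
Let $b>0$ be an endpoint of $I$. Near $u=b$ let $\Psi=\chi YW$, where the columns of $W$ are the vectors $\vec y$ of a basis of solutions of \eqref{ode}, and $\chi$ is a nonvanishing holomorphic scalar. Then
$$
\frac{\partial}{\partial b}\log F=\Res_{u=b}\frac12\Tr\big(\partial_u\Psi\,\Psi^{-1}\big)^2 .
$$
\end{prop}
\begin{proof}
Let $a$ be the corresponding endpoint of $J$. Write $\vec f=W\mathbf c$ and $\vec\psi^{\,T}W=\mathbf d^T$. The vectors $\mathbf c,\mathbf d$ are constant, and $\mathbf d^T\mathbf c=0$. Since $Y^{\pm1}$ grow at most logarithmically at $a$,
$$
YW=\widehat\Psi(x)\big(1\pm\mathbf c\,\mathbf d^T\log(\mp(x-a))\big)
$$
with $\widehat\Psi$ holomorphic and invertible. The upper sign is for a left endpoint. We have $\widehat\Psi\mathbf c=\cQ$ and $\mathbf d^T\widehat\Psi^{-1}=\mathcal P^T$. Hence $\frac12\Tr(\partial_x\Psi\,\Psi^{-1})^2$ has a simple pole, with residue $\pm\mathcal P(a)^T\cQ'(a)=\pm R(a,a)=\partial_a\log F$. The factor $\chi$ does not contribute, because $\mathbf c\,\mathbf d^T$ has trace zero. Passing from $x$ to $u$ multiplies both sides by $da/db$.
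\end{proof}

\begin{prop}\label{Local}
Let $p$ be a special point, let $k$ be the length of $\mu_p$, and put $w=(e^{-i\pi}\xi)^k$. The components of the following vector, as functions of $w$, belong to $\cM_{\mu_p}$:
\begin{itemize}
\item at a tip, $Y\vec f_+$ near $\Gamma$, continued across the outer bank by $-Y\vec f_-$;
\item at $o$ and at $o_-$, the vector $Y\vec U_\nu$;
\item at $o_+$, the vector $Y\vec f=\cQ$.
\end{itemize}
\end{prop}
\begin{proof}
At a tip, the formula for $YW$ in the previous proof shows that the vector has the form $A(w)+A'(w)\log w$ with $A,A'$ holomorphic. At $o$ the matrix $Y$ is holomorphic. At $o_+$ we integrate the series of $f$ term by term in
$$
\cQ(x)=\vec f(x)+\int_0^1f(xs)\int_Jg(ts)\cQ(t)\,dt\,ds .
$$

It remains to treat $o_-$. The vector $y=Y\vec U_\nu$ is holomorphic for $|\arg w|<\pi n_-$ and grows at most like a power at $0$. The first relation in \eqref{slitjump} says that $\mathsf P_{\nu^-}y=0$ for small $w>0$. This relation continues $y$ to all sheets, and shows that $y=\sum_tw^tP_t(\log w)$ with $t$ bounded below and
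$$
\deg P_t<\#\{j:t+\nu_j^-\in\Z\}.
$$
For $t\geq0$ this bound equals $\mathsf m_{\nu^-}(t)$, since $\nu_j^->-1$.

For $t<0$ we argue as follows. The matrices $\sT^i\cQ\,(\sT^j\vec\psi)^T$ span a finite dimensional $\sT$-invariant space $V$, and they are $O(|x|^{-1+\epsilon})$. The operator $1-\sT$ is surjective on $\C[\log x]\otimes V$, as one sees by putting $\sT|_V$ in triangular form. Choose $Z$ in this space with $Z-\sT Z=-2\pi i\,\cQ\vec\psi^{\,T}$. Then $Y-Z$, taken for $0<\arg x<2\pi$, has no jump near $0$ and is $o(1/x)$. So it is holomorphic at $0$. Since each $(\sT^j\vec\psi)^T\vec U_\nu$ is constant, $Z\vec U_\nu=O(|\log x|^C)$. Thus the terms of $y$ with $t<0$ are those of $(Y-Z)\vec U_\nu$, whose components lie in $\cM_\nu$. Finally $\mathsf m_\nu(t)=\mathsf m_{\nu^-}(t)$ for $t<0$, since $\nu_j^+\leq0$.
\end{proof}

\subsection{The Riemann surface}
Cut the Riemann sphere along $\Gamma\cup\overline\Gamma$, and glue each bank of $\Gamma$ to its complex conjugate. The result is the Schottky double $\cR$ of $D$, of genus $m$. Near the slits we use the function $u=e^{\mp i\alpha}z$ for $\pm\im z>0$. The function $x$ has degree $n$ on $\cR$, and $\xi$ is a local coordinate at each special point. At a tip $\xi^2=\pm(u-b)$.

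For $1\leq j\leq m$ let the cycle $\mathsf A_j$ go counterclockwise around $\Gamma_j$. Let $\mathsf B_j$ be a symmetric path from $\overline\Gamma_j$ to $\Gamma_j$. Let $\omega_j$ be the holomorphic differentials with $\oint_{\mathsf A_k}\omega_j=\delta_{jk}$. The function $2\pi\im\int_\infty^z\omega_j$ is the Green potential of the minimizing measure with masses $\delta_{jk}$. So the period matrix is $\tau=i\mathbf E/\pi$, and $\theta$ is the theta function of $\cR$.

By reflection, $\cG$ and $\cH$ extend to the cut sphere, and $d\cG$, $d\cH$ are meromorphic on $\cR$ with zero $\mathsf A$-periods. The only pole of $d\cG$ is a double pole at $\infty$. The only poles of $d\cH$ are simple poles at $o_\pm$, with residues $\pm1$. Let $B(P,Q)$ be the fundamental bidifferential with zero $\mathsf A$-periods. Let $\Breg$ be the value on the diagonal of $B-dz\,dz'/(z-z')^2$. It is the same in the coordinates $z$ and $u$. Values at a special point always refer to the coordinate $\xi$.

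For $v\in\R^m$ put $v_0=0$. Let $\mathcal L_v$ be the bundle of half-differentials $\sigma(z)\sqrt{dz}$ on $\cR$ that are glued by
\begin{equation}\label{glue}
\sigma(z)\,\mathbf t=e^{-2\pi iv_j}\sigma(\bar z),\qquad z\in\Gamma_j .
\end{equation}
Here $\mathbf t$ is the positive unit tangent of $\partial D$. It equals $e^{i\alpha}$ on outer banks and $-e^{i\alpha}$ on inner banks. For $v=0$ this is the bundle of the classical Szeg\H o kernel of a plane domain, which has theta characteristic zero \cite{Hejhal}, \cite[Chapter VI]{Fay}. Since $\theta(v)>0$, the bundle $\mathcal L_v$ has no holomorphic sections. Its Szeg\H o kernel is
$$
S(P,Q)=\frac{\theta\big(v+\int_Q^P\omega\big)}{\theta(v)E(P,Q)}\sim\frac{\sqrt{dz}\sqrt{dz'}}{z-z'},
$$
where $E$ is the prime form. Below, subscripts on $\theta$ and $\log\theta$ denote derivatives at $v$. The constant term of $S$ on the diagonal is $\sum_j(\log\theta)_j\,\omega_j$. By Fay's identity \cite[Corollary 2.12]{Fay},
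\begin{equation}\label{fay}
\widetilde B(P,Q):=-S(P,Q)S(Q,P)=B(P,Q)+\sum_{j,k}(\log\theta)_{jk}\,\omega_j(P)\omega_k(Q).
\end{equation}

\subsection{Uniform bounds}
Call $I$ \emph{normalized} if $L=1$ and all $\ell_j\leq\kappa$. From now on, constants in estimates are uniform over normalized sets and over $v\in\R^m$.

Let $d(z)$ be the distance from $z$ to $\Gamma\cup\overline\Gamma$. For a small fixed $\varrho_0$, the subset $\{d<\varrho_0\}$ of $\cR$ consists of $m$ annuli and, if $a_0>0$, one disc. Each piece depends only on the corresponding length $\ell_j\in[1,\kappa]$. We give it a coordinate and a trivialization of $\mathcal L_v$ that depend continuously on $\ell_j$ and $v_j\in[0,1]$. On $\{d>\varrho_0/2\}$ we use $z$ and $\sqrt{dz}$. All bounds refer to these charts.

\begin{prop}\label{Upper}
\textbf{(a)} $\theta\geq c$ on $\R^m$, and its derivatives of each fixed order are bounded. If the distance from each $\Gamma_j$, $j\geq1$, to the rest of $\partial D$ tends to infinity, then $\theta\to1$ uniformly.

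\textbf{(b)} $\omega_j$, $d\cG$, $d\cH$ and $\cH$ are bounded, apart from the prescribed singularities at $o_\pm$.

\textbf{(c)} $S(P,Q)=O\big((1+d(P))^{-1}(1+d(Q))^{-1}\big)$, where the Cauchy kernel of a chart is subtracted if $P$ and $Q$ both lie in that chart.
\end{prop}
\begin{proof}
(a) Integrate a measure with masses $k_j$ against a cutoff function $\chi$ that is $1$ on $\Gamma_j$ and $0$ on the rest of $\partial D$. The Cauchy--Schwarz inequality gives $2\pi k_j^2\leq\|\nabla\chi\|_2^2\;k\cdot\mathbf Ek$. Hence $\mathbf E\geq c$. Logarithmic cutoffs show that the least eigenvalue of $\mathbf E$ tends to infinity in the stated limit. Finally, $\theta$ is the convolution of the positive function $\sum_ke^{-c|k|^2+2\pi ik\cdot v}$ with a Gaussian probability measure.

(b), (c) Fix small $\varrho<\varrho'$. Let $\eta$ be one of $\omega_j$, $d\cG$, $d\cH$, or $S(\cdot,Q)$ with $d(Q)=\varrho'$. Let $N$ be its maximum on $\{d=\varrho\}$. After removal of its principal parts, $\eta$ is $O(1+N)$ on $\{d\leq\varrho\}$ by the maximum principle. It is $O((1+N)/(1+d))$ on $\{d\geq\varrho\}$ by the maximum principle and Cauchy's formula.

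Suppose that $N\to\infty$ along a sequence. Pass to a subsequence along which the lengths, the distances (possibly to $\infty$) and $v$ modulo $\Z^m$ converge. Consider the slits that stay at a bounded distance from the maximum point or its conjugate. If they stay near the origin, they define a limiting surface of the same kind as $\cR$. Otherwise translate the two half-planes separately, and the limiting surface is the double of a sphere with slits. In either case a subsequence of $\eta/N$ converges to a nonzero holomorphic object on the limiting surface, with coefficient $O(1/z)$ at infinity.

If $\eta$ is a differential, the limit has zero periods around all slits. So it is holomorphic at infinity too, and it must vanish. If $\eta$ is a half-differential, the limit is a holomorphic section of a bundle \eqref{glue} on the double of a plane domain. (In the second case, multiply the lower half by a constant to make one $v_j$ zero.) So it also vanishes. This contradiction shows that $N$ is bounded.

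The bounds on the differentials follow. Part (c) follows by applying the maximum principle and Cauchy's formula in each variable. Finally, $\cH$ is a constant plus $O(1)$ on each component of $\{d=\varrho\}$, and these constants drop out of Cauchy's formula.
\end{proof}

The next proposition supplies the inequalities for the steepest descent analysis.
\begin{prop}\label{Lower}
\textbf{(a)} $\Delta(u)\geq c\,\mathrm{dist}(u,(0,\infty)\setminus I)^{1/2}$, and $\beta_p\geq c$ for all $p$.

\textbf{(b)} The even function $\varphi\mapsto\re\cG(re^{i\varphi})$ decreases on $(0,\pi)$. On compact subsets of $(0,\alpha)$ (upper sign) and of $(\alpha,\pi)$ (lower sign),
$$
-\partial_\varphi\re\cG(re^{i\varphi})\geq\begin{cases}cr,&a_0=0,\\ c\min(r,r^{n/n_\pm}),&a_0>0.\end{cases}
$$
\end{prop}
\begin{proof}
By Cauchy's formula,
\begin{equation}\label{Grep}
\cG(z)=z+\frac1{2\pi i}\int_I\Delta(u)\Big(\frac{e^{i\alpha}}{z-ue^{i\alpha}}-\frac{e^{-i\alpha}}{z-ue^{-i\alpha}}\Big)du .
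\end{equation}
Put $\mathsf k(r,u)=(r-u)^{-2}-\re\,(re^{i\alpha}-ue^{-i\alpha})^{-2}$. This kernel is symmetric. It is positive, because $|re^{i\alpha}-ue^{-i\alpha}|>|r-u|$. The finite part of $\int_0^\infty\mathsf k(r,u)\,du$ is zero. So \eqref{Grep} gives $\partial_r\im\cG(re^{i\alpha})=\sin\alpha-\mathsf L\Delta(r)$, where
$$
\mathsf L\chi(r)=\frac1{2\pi}\,\mathrm{p.v.}\!\int_0^\infty(\chi(r)-\chi(u))\,\mathsf k(r,u)\,du .
$$
Since $\im\cG$ is constant on the slits,
\begin{equation}\label{exit}
\mathsf L\Delta=\sin\alpha\ \text{ on }I,\qquad\Delta=0\ \text{ on }(0,\infty)\setminus I.
\end{equation}

Let $\chi_j=((u-b_{2j-1})(b_{2j}-u))^{1/2}$ on $I_j$ for $j\geq1$, and $\chi_0=(b_0^2-u^2)^{1/2}$ on $I_0$, extended by zero. We claim that $\mathsf L\chi_j$ is bounded on $I$. This is clear on the intervals other than $I_j$. On $I_j$, $j\geq1$, the first term of $\mathsf k$ contributes $1/2$ to the finite part of $-\frac1{2\pi}\int\chi_j\mathsf k$, and the second term is bounded. The same argument, applied to $(-b_0,b_0)$, covers $\chi_0$ for $r\geq b_0/2$. For $r\leq b_0/2$ we use that $\chi_0$ is a smooth function of $u^2$ and that $\mathsf k\leq2(r-u)^{-2}$.

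Thus for small $c$ the function $\chi=\Delta-c\chi_j$ satisfies $\mathsf L\chi\geq0$ on $I$ and vanishes off $I$. With $\chi_-=\max(-\chi,0)$ we get
\begin{align*}
0\leq\int\chi_-\,\mathsf L\chi&=\frac1{4\pi}\iint(\chi_-(r)-\chi_-(u))(\chi(r)-\chi(u))\,\mathsf k\\
&\leq-\frac1{4\pi}\iint(\chi_-(r)-\chi_-(u))^2\,\mathsf k .
\end{align*}
The integrals converge, since $\chi$ is Lipschitz apart from square root zeros at the tips. So $\chi_-=0$. This proves the bound on $\Delta$. It also proves the bound on $\beta_p$ at a tip, where $\Delta\sim2\beta_p\xi$.

Now consider the harmonic function $\im(z\cG')=-\partial_\varphi\re\cG=r\partial_r\im\cG$. It vanishes on $\R$ and on the slits. On the rest of the ray $\arg z=\alpha$ it is at least $r\sin\alpha$, because $\mathsf L\Delta\leq0$ there. It is $O(|z|)$ at infinity and has only inverse square root singularities. The sectors $0<\arg z<\alpha$ and $\alpha<\arg z<\pi$ have opening less than $\pi$. So in each of them the function is the Poisson integral of its boundary values, and it is positive. At $\varphi=\alpha$ the function $\re\cG$ jumps down by $\Delta\geq0$. This proves monotonicity.

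For $\varphi$ in a compact set, the Poisson kernel with respect to $dr'/r'$ is at least $c\min(r/r',r'/r)^{n/n_\pm}$. The measure of $I$ is bounded. If $r\geq1/2$, we keep only $r'\in[r,Cr]\setminus I$. If $r<1/2$, we keep $[r,2r]$ when $a_0=0$, and $[1,C]\setminus I$ when $a_0>0$. This gives (b). Letting $r\to0$ gives the bound on $\beta_p$ at the origin.
\end{proof}

\subsection{Asymptotics of the two-point function}
Let $I$ be normalized and let $\lambda$ be large. In this subsection $F$ and $Y$ belong to the dilated set $\lambda I$, and we assume $F\neq0$. The surface $\cR$ and the objects on it belong to $I$. Put
$$
x=(-1)^{n_+}(\lambda z/n)^n,\qquad\Phi=\lambda\cG+q\cH,\qquad v=\lambda\Omega+q\Omega',
$$
$$
\vec\sigma(z)=e^{-\Phi(z)}\,Y(x)\,\vec\phi(\lambda z)\sqrt{dz}.
$$
Let $X(x)$ be the matrix whose columns are the values of $\vec\sigma/\sqrt{dx}$ at the $n$ points over $x$. Let $\mathbf r_Q$ be the row of $X(x(Q))^{-1}$ that belongs to the point $Q$. Define
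$$
\sS(P,Q)=\frac{\mathbf r_Q\,\vec\sigma(P)}{x(P)-x(Q)}\sqrt{dx(Q)} .
$$
As a function of $P$ it has a single pole, at $Q$, with the same residue as $S$. It is $O(1/z)\sqrt{dz}$ at infinity.

\begin{prop}\label{TwoPoint}
Fix a small $\varrho>0$ and a positive endpoint $b$ of $I$. Let $P,Q$ lie over the annulus $\varrho/2\leq|u-b|\leq2\varrho$, at a distance at least $c$ from the slits. Then
$$
\sS(P,Q)=S(P,Q)-\frac1\lambda\sum_p\frac{h_p}{\beta_p}S(P,p)S(p,Q)+O(\lambda^{-2}).
$$
\end{prop}
\begin{proof}
Write $\sigma=\sS(\cdot,Q)$. Surround each special point by the disc $|\xi|<\lambda^{-1/2}$. If $a_0>0$, the discs at $o_\pm$ are sectors $|z|<r_\pm$, and $r_+\geq r_-$ because $n_+\leq n_-$. Let $\Sigma$ consist of the boundaries of the discs, the full circle $|z|=r_+$ if $a_0>0$, and the parts outside the discs of the banks and of the rays $\arg z\in\delta+2\delta\Z$.

\emph{Step 1: jumps outside the discs.} By \eqref{fgas}, near $\Gamma$ and $\overline\Gamma$ the vector $\vec\phi$ is a common positive multiple of $e^{\pm i(\pi q+(\pi-\alpha)/2)}u^\gamma\vec f_\pm$. Also $\im\Phi=\pi(v_j+q)$ on $\Gamma_j$, including $j=0$. So the first relation in \eqref{slitjump} is exactly \eqref{glue} on the outer banks.

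The sum of the other two relations shows that on the inner banks \eqref{glue} fails by $2e^{\Phi_{\rm out}-\Phi_{\rm in}}\sigma_{\rm out}$, up to a unimodular factor. On the rays, \eqref{stokes} gives jumps that are combinations of the terms $e^{\Phi(z')-\Phi(z)}\sigma(z')$, with $z'$ as in \eqref{sub}. If $z$ is outside the discs, then so is $z'$, and $z'\in\Sigma$.

By Proposition \ref{Upper}, the factors $e^{q\cH}$ and the changes of chart cost at most a power of $\lambda$ outside the discs. So by Proposition \ref{Lower} all these jumps are obtained from the boundary values of $\sigma$ on $\Sigma$ by an operator of norm $O(e^{-c\sqrt\lambda})$ on $L^2(\Sigma)$.

\emph{Step 2: the discs.} Near $p$ let $\sigma_p$ be defined like $\sigma$, but with $Y\vec\phi$ replaced by the equally normalized vector of Proposition \ref{Local}. At a tip $\sigma_p=\sigma$. At $o$ and $o_-$, the difference $\sigma-\sigma_p$ is a combination of the terms $e^{\Phi(z')-\Phi(z)}\sigma_p(z')$ with \eqref{sub}. At $o_+$ it comes from $f_\pm-f=-f_\mp$, and is a multiple of $e^{\Phi(z')-\Phi(z)}\sigma(z')$ with $|\arg z'|\geq\alpha$. On the boundary of the disc these coefficients are $O(e^{-c\sqrt\lambda})$ by Proposition \ref{Lower}.

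Write $\mu=\mu_p$ and $\beta=\beta_p$, and let $k$ be the length of $\mu$. By Proposition \ref{Local},
$$
\sigma_p=\xi^{\gamma_\mu}\,y(w)\,e^{-\lambda\beta\xi-\widetilde\Phi(\xi)}\sqrt{d\xi},\qquad y\in\cM_\mu,
$$
where $\widetilde\Phi$ is holomorphic and $\widetilde\Phi=O(|\xi|+\lambda|\xi|^2)$. Let us check the power of $\xi$. It is evident at $o$. At a tip it comes from $\sqrt{du}$. At $o_\pm$ it comes from $z^\gamma e^{-q\cH}\sqrt{dz}$, and equals
$$
\frac{n_\pm}n\sum_j\nu_j+\frac{n_\pm-1}2\mp q=\gamma_{\nu^\pm}.
$$
Only the range $0\leq\arg\xi\leq2\pi+\pi/4k$ occurs, and there \eqref{Uas} is valid.

Apply Proposition \ref{Module} with $c=(\lambda\beta/k)^k$. By \eqref{Uas}, $(\vartheta^jU_\mu)(cw)$ is a constant multiple of $\xi^{j-\gamma_\mu}e^{\lambda\beta\xi}\,\mathsf u_j(\lambda\beta\xi)$, where
$$
\mathsf u_j(\eta)=1+\mathsf u_{j1}\eta^{-1}+\mathsf u_{j2}\eta^{-2}+O(\eta^{-3}),\qquad\mathsf u_{01}=-h_p .
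$$
Let $\Pi_j$ select the powers of $\xi$ that are congruent to $j$ modulo $k$. We conclude that
\begin{equation}\label{disc}
\sigma_p=e^{-\widetilde\Phi}\sum_{j=0}^{k-1}\mathsf u_j(\lambda\beta\xi)\,\Pi_j\big(e^{\widetilde\Phi}\hat\sigma\big)=:\hat\sigma+W_0\hat\sigma,
\end{equation}
where $\hat\sigma$ is holomorphic in the closed disc. On the boundary circle $\widetilde\Phi=O(1)$, so $W_0$ has $L^2$ norm $O(\lambda^{-1/2})$.

\emph{Step 3: the integral equation.} Let $\tilde\sigma$ be $\hat\sigma$ in the discs and $\sigma$ outside. Since $\mathcal L_v$ has no holomorphic sections,
\begin{equation}\label{inteq}
\tilde\sigma(P)=S(P,Q)+\frac1{2\pi i}\int_\Sigma S(P,\cdot)\,(\tilde\sigma_--\tilde\sigma_+).
\end{equation}
The circles are oriented counterclockwise. The contour $\Sigma$ consists of a bounded number of rays, circles and uniformly smooth arcs, and $(1+d)^{-1}$ is bounded in $L^2(\Sigma)$. By Proposition \ref{Upper}(c) and the boundedness of Cauchy integrals on such contours \cite{David}, the boundary values of the integral in \eqref{inteq} define uniformly bounded operators on $L^2(\Sigma)$.

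The norms $\|\tilde\sigma_\pm\|_{L^2(\Sigma)}$ are finite. By Steps 1 and 2 they satisfy $\|\tilde\sigma_\pm\|\leq C+C\lambda^{-1/2}(\|\tilde\sigma_+\|+\|\tilde\sigma_-\|)$, so they are $O(1)$. Hence, with an error $O(e^{-c\sqrt\lambda})$, only the jumps $W_0\hat\sigma$ on the boundaries of the discs remain in \eqref{inteq}. The same estimate on these circles alone gives $\hat\sigma=S(\cdot,Q)+O(\lambda^{-1/2})$ in mean square. In particular $\hat\sigma(p)$ and $\hat\sigma'(p)$ are $O(1)$.

\emph{Step 4: residues.} By \eqref{disc}, in mean square on the circle around $p$,
$$
W_0\hat\sigma=\frac{A_1(\xi)}{\lambda\beta\xi}+\frac{A_2(\xi)}{(\lambda\beta\xi)^2}+O(\lambda^{-3/2}).
$$
Here the $A_i$ are holomorphic and bounded in mean square, $A_i(0)$ and $A_i'(0)$ are $O(1)$, and $A_1(0)=-h_p\hat\sigma(p)$. So if $P$ is away from $p$, this circle contributes
$$
-\frac{h_p}{\lambda\beta_p}S(P,p)\,\hat\sigma(p)+O(\lambda^{-2})
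$$
to \eqref{inteq}. If $P=p$, it contributes $O(1/\lambda)$: evaluate the first term by residues and estimate the rest directly. Thus $\hat\sigma(p)=S(p,Q)+O(1/\lambda)$, and the proposition follows.
\end{proof}

For a quadratic differential $\eta$ let $\langle\eta\rangle_b$ be the residue of $\eta/du$ at the tip $e^{i\alpha}b$ of $\cR$.
\begin{prop}\label{Deriv}
For each positive endpoint $b$ of $I$,
\begin{align*}
\frac{\partial}{\partial b}\log F=\Big\langle&\frac12d\Phi^2+d\Phi\sum_j(\log\theta)_j\,\omega_j+\frac12\sum_{j,k}\frac{\theta_{jk}}\theta\,\omega_j\omega_k\\
&+\frac12\Breg+d\cG\sum_p\frac{h_p}{\beta_p}\widetilde B(\cdot,p)\Big\rangle_b+O(1/\lambda).
\end{align*}
\end{prop}
\begin{proof}
The factor $z^\gamma\sqrt{dz/dx}$ is locally a constant multiple of a power of $x$. So Proposition \ref{DiffId} applies to $\Psi=X\,\mathrm{diag}(e^{\Phi})$. In the coordinate $u$, define $\mathsf j$ and $\mathsf b$ by
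$$
\sS(P,Q)=\frac1{u-u'}+\mathsf j(P)+o(1),\quad-\sS(P,Q)\sS(Q,P)=\frac1{(u-u')^2}+\mathsf b(P)+o(1)
$$
as $Q\to P$. Put $\mathsf M=X^{-1}\partial_uX$, and let $P_1,\dots,P_n$ be the points over $x(u)$. Taylor's formula gives $\mathsf j(P_k)=\mathsf M_{kk}$ and $\mathsf b(P_k)=(\mathsf M^2)_{kk}-\mathsf M_{kk}^2+\frac16\{x,u\}$. The Schwarzian derivative $\{x,u\}$ is holomorphic near $b$. Therefore
$$
\frac{\partial}{\partial b}\log F=\frac1{2\pi i}\oint_{|u-b|=\varrho}\frac12\sum_{k=1}^n\Big((\partial_u\Phi+\mathsf j)^2+\mathsf b\Big)(P_k)\,du .
$$
The estimate of Proposition \ref{TwoPoint} can be differentiated, since $\sS-S$ is holomorphic near the diagonal. With \eqref{fay} it gives
\begin{align*}
\mathsf j&=\sum_j(\log\theta)_j\,\omega_j+\frac1\lambda\sum_p\frac{h_p}{\beta_p}\widetilde B(\cdot,p)+O(\lambda^{-2}),\\
\mathsf b&=\Breg+\sum_{j,k}(\log\theta)_{jk}\,\omega_j\omega_k+O(1/\lambda).
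\end{align*}
Near the point where the circle meets the slit, we first bend the banks slightly and continue $\sigma$ analytically. The inequality $\re\Delta\geq c$ persists there, so the proof of Proposition \ref{TwoPoint} is unchanged. The bending multiplies $\Psi$ on the right by a constant matrix, which does not affect $\partial_u\Psi\,\Psi^{-1}$. So we may substitute these formulas along the whole circle. The resulting expression is holomorphic inside the circle on the $n-2$ sheets that do not contain the tip. The other two sheets give the residue at the tip.
\end{proof}

\subsection{Variational formulas}
Let $\partial$ denote the derivative with respect to a positive endpoint $b$. Part (a) below consists of formulas of Rauch type, and part (b) evaluates the Bergman tau-function of $\cR$, compare \cite{KK}.
\begin{prop}\label{Var}
\textbf{(a)} We have
$$
\partial\mathfrak c=-\langle d\cG^2\rangle_b,\qquad\partial\Delta(0)=\langle d\cG\,d\cH\rangle_b,\qquad\partial\rho=\langle d\cH^2\rangle_b,
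$$
$$
\partial\beta_p=\langle d\cG\,B(\cdot,p)\rangle_b,\qquad\partial\omega_j(p)=\langle\omega_jB(\cdot,p)\rangle_b,
$$
$$
\partial v_j=\langle d\Phi\,\omega_j\rangle_b,\qquad\partial\tau_{jk}=2\pi i\langle\omega_j\omega_k\rangle_b .
$$
\textbf{(b)} With the factor $b_0^{e_0}$ omitted if $a_0=0$,
$$
\partial\log\Big(\mathfrak D^{-1/2}\,b_0^{e_0}\prod_{j=1}^m\ell_j^{-1/8}\Big)=\frac12\langle\Breg\rangle_b .
$$
\end{prop}
\begin{proof}
(a) Let $\Xi$ be $\cG$, $\cH$ or $\int_\infty^z\omega_j$, and differentiate it at fixed $z$. Then $\partial\Xi$ is an abelian integral without $\mathsf A$-periods. Its only pole is at the moving tip, where $\partial\Xi=\partial\Xi|_\xi-d\Xi/du$ and the first term is holomorphic. For a meromorphic differential $\eta$, Riemann's bilinear relation reads
$$
\sum\Res(\partial\Xi\cdot\eta)=-\frac1{2\pi i}\sum_k\oint_{\mathsf A_k}\eta\;\cdot\;\partial\oint_{\mathsf B_k}d\Xi .
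$$
The choices $\eta=d\cG$ and $\eta=d\cH$ give the first line, since $\Delta(0)=\cG(o_+)-\cG(o_-)$ and $\partial\rho=\partial\cH(o_+)-\partial\cH(o_-)$. The choice $\eta=B(\cdot,p)$ gives the second line, also when $p$ is the moving tip. The choice $\eta=\omega_k$ gives the third, since $\oint_{\mathsf B_k}d\Phi=2\pi i(v_k+q)$.

(b) Write $\varpi,\varpi'$ for the measures $\varpi_{j,k}$, and $\Gr\varpi$ for the Green potential. As a function of $z$,
$$
\Gr_D(z,z')=\Gr(z,z')-\sum_{\varpi,\varpi'}(\mathbf G^{-1})_{\varpi\varpi'}\Gr\varpi(z)\Gr\varpi'(z')
$$
is annihilated by every $\varpi$. So it is constant on each slit. It has no flux through $\Gamma_1,\dots,\Gamma_m$, because the measures have mass zero. By reflection, $B=-2\partial_z\partial_{z'}\Gr_D\,dz\,dz'$.

Move one slit $\Gamma_j$, $j\geq1$, along its ray by an affine vector field $V(z)\partial_z=V_0(u)\partial_u$. Put $V=0$ near the other slits. The measures $\varpi$ are transported by this flow. For $z_1,z_2\in\Gamma_1\cup\dots\cup\Gamma_m$ the variation of $\Gr(z_1,z_2)$ is
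$$
2\re\big(V(z_1)\partial_{z_1}+V(z_2)\partial_{z_2}\big)\Gr=-4\re\frac1{2\pi i}\oint_{\mathsf A_j}V\,\partial_z\Gr(z,z_1)\,\partial_z\Gr(z,z_2)\,dz,
$$
by the residue theorem. The regular part of $\partial_z\partial_{z'}\Gr$ is holomorphic inside $\mathsf A_j$. Hence the variation of $\log\mathfrak D$ is
$$
\Tr(\mathbf G^{-1}\dot{\mathbf G})=-2\re\frac1{2\pi i}\oint_{\mathsf A_j}\frac{V_0\Breg}{du}=-\sum_{b=b_{2j-1},\,b_{2j}}\langle V_0\Breg\rangle_b .
$$
The last step is the residue theorem in the annulus bounded by $\mathsf A_j$ and its mirror image. At a tip, $\Breg$ is $\frac16\{\xi,u\}du^2=\frac{du^2}{16(u-b)^2}$ plus a holomorphic term. So
\begin{equation}\label{eighth}
\langle V_0\Breg\rangle_b=V_0(b)\langle\Breg\rangle_b+V_0'/8 .
\end{equation}
Since $V_0'$ is the variation of $\log\ell_j$, this proves (b) for $b_1,\dots,b_{2m}$.

If $a_0>0$, it remains to check (b) for the dilation of all endpoints, which preserves $\mathfrak D$. The differential $z\Breg/dz$ is meromorphic on $\cR$ and regular at infinity. At $o_\pm$ its singular part is $\frac16\{\xi,z\}z\,dz$, with residue $\frac1{12}(n_\pm/n-n/n_\pm)$. Use \eqref{eighth} with $V_0=u$ at the $2m+1$ tips. The residue theorem gives
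$$
\frac12\sum_bb\,\langle\Breg\rangle_b=-\frac{2m+1}{16}+\frac1{24}\Big(\frac{n^2}{n_+n_-}-1\Big)=e_0-\frac m8,
$$
as required.
\end{proof}

\subsection{Separation of the intervals}
\begin{prop}\label{Sep}
Fix $L$. Let $I_0$ be empty or $(0,L)$, and let $I_j=(jN,jN+L)$ for $1\leq j\leq m$. Let $F_{\sin}(\ell)$ be the determinant in Theorem \ref{WD}, and put $\ell=L\sin\alpha$. As $N\to\infty$,
$$
F(J)\to F((0,a_0))\,F_{\sin}(\ell)^m,\qquad\mathcal A(I)\to\mathcal A(I_0)\big(c_*\ell^{-1/4}e^{-\ell^2/8}\big)^m,
$$
where $F$ and $\mathcal A$ of the empty set are $1$.
\end{prop}
\begin{proof}
On $I_1,\dots,I_m$ pass to the variable $u$ and conjugate the kernel by $\mathsf w(u)=u^\gamma e^{-u\cos\alpha}$. By \eqref{fgas} and the computation in Proposition \ref{Pairing}, the function $\mathsf w(u)\vec\psi(x')^T\vec f(x)/\mathsf w(u')$ is bounded. If $u,u'$ lie in a fixed complex neighbourhood of one interval, it equals $\pi^{-1}\sin((u-u')\sin\alpha)+O(1/N)$. So the diagonal blocks of the kernel tend to sine kernels, and the blocks between different intervals are $O(1/N)$. Also $\mathsf w\vec f=O(u^{n-1})$ and $\vec\psi/\mathsf w=O(1)$. So the blocks between $I_0$ and $I_j$ are $O(1/N)$, relative to the weights at the origin described after \eqref{kernel}. Hadamard's inequality and dominated convergence in the Fredholm series give the first limit.

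By Proposition \ref{Upper} and its proof, $d\cG$ and $d\cH$ have subsequential limits near each slit. These limits have the properties that characterize the corresponding differentials for that slit alone. Thus the quantities attached to $\Gamma_0$ tend to their values for $m=0$. Near $\Gamma_j$, $j\geq1$, the limit of $\cG$ is
$$
u\cos\alpha+i\sin\alpha\sqrt{(u-b_{2j-1})(u-b_{2j})}
$$
up to a constant. So $\beta_p\to\sqrt L\sin\alpha$ at both tips, and $\frac{\sin\alpha}\pi\int_{I_j}\Delta\to\ell^2/4$. By \eqref{Grep}, $\mathfrak c=\frac{\sin\alpha}\pi\int_I\Delta$. If $a_0=0$, then also $\beta_o=1+\frac{\sin\alpha}\pi\int_I\Delta u^{-2}du\to1$. By Proposition \ref{Upper}(a), $\theta\to1$.

Finally, let $\cG_0=z+O(1/z)$ be the map for $I_0$ alone. Then
$$
\Gr(z,z')=\log\Big|\frac{\cG_0(z)-\overline{\cG_0(z')}}{\cG_0(z)-\cG_0(z')}\Big| .
$$
So $\partial_u\partial_{u'}(\Gr+\delta_{jk}\log|u-u'|)\to0$ in a fixed complex neighbourhood of $I_j\times I_k$. Hence $\mathbf G-1\to0$ in trace norm, and $\mathfrak D\to1$.
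\end{proof}

\subsection{Proof of Theorem \ref{Main}}
Write a set with $\max_j\ell_j\leq\kappa L$ as $\lambda I$, with $I$ normalized and $\lambda=L$. Put
$$
\mathcal K=\sum_p\frac{h_p}{\lambda\beta_p}\sum_k(\log\theta)_k\,\omega_k(p).
$$
This number depends only on the set $\lambda I$, and it is $O(1/\lambda)$ by Propositions \ref{Upper} and \ref{Lower}. By \eqref{fay} and Propositions \ref{Upper} and \ref{Var}(a), the derivatives of $\beta_p$, $\omega_k(p)$ and $\tau$ are bounded, while $\partial v_j=\lambda\langle d\cG\,\omega_j\rangle_b+O(1)$. Therefore
$$
\partial\mathcal K=\Big\langle d\cG\sum_p\frac{h_p}{\beta_p}\big(\widetilde B-B\big)(\cdot,p)\Big\rangle_b+O(1/\lambda).
$$

We now compare Proposition \ref{Deriv} with Proposition \ref{Var}, at fixed $\lambda$.
\begin{itemize}
\item The first term is the derivative of $-\lambda^2\mathfrak c/2+\lambda q\Delta(0)+q^2\rho/2$, where the last summand is absent if $a_0=0$.
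\item The second and third terms give the derivative of $\log\theta(v)$, through $v$ and through $\tau$ respectively.
\item The fourth term is given by Proposition \ref{Var}(b).
\item The fifth term is the derivative of $\sum_ph_p\log\beta_p+\mathcal K$, up to $O(1/\lambda)$.
\end{itemize}
Put $\mathcal Z=Fe^{-\mathcal K}/\mathcal A$, and return to the unscaled endpoints. We have proved that
\begin{equation}\label{final}
\Big|\frac{\partial}{\partial b}\log|\mathcal Z|\Big|\leq\frac C{L^2}
\end{equation}
at all points of the region $\{L\geq L_0,\ \max_j\ell_j\leq\kappa L\}$ where $F\neq0$.

This region is convex, because $L$ is a concave function of the endpoints. By \eqref{final}, $\mathcal Z$ cannot reach zero along a segment. So $F$ either vanishes identically in the region or has no zeros there. For $m=0$ the first alternative is impossible, since $F((0,a_0))$ is real analytic in $a_0$ and tends to $1$ as $a_0\to0$. For $m\geq1$ it is then excluded by Proposition \ref{Sep} and Theorem \ref{WD}.

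Add $it$ to the $i$th positive endpoint, $i=1,2,\dots$, where $t\geq0$. This path stays in the region and replaces $L$ by $L+t$. By \eqref{final}, $\mathcal Z$ has a nonzero limit $\mathcal Z_m$ as $t\to\infty$, and its initial value is $\mathcal Z_m(1+O(1/L))$. Two such paths stay a bounded distance apart, so $\mathcal Z_m$ does not depend on the starting point. Hence, in each of the cases $a_0=0$ and $a_0>0$,
$$
F(J)=\mathcal Z_m\,\mathcal A(I)\,(1+O(1/L))
$$
uniformly in the region. Apply this to the sets of Proposition \ref{Sep}. Let $N\to\infty$ and then $L\to\infty$, and use Theorem \ref{WD}. If $a_0=0$, we get $\mathcal Z_m=1$. If $a_0>0$, we get $\mathcal Z_m=\mathcal Z_0=:C_\nu$. \qed

\section{Conclusions}\label{SecConcl}
We have found the large gap asymptotics of the Fredholm determinant studied in \cite{Strahov}, for any number of matrices and any number of intervals. The number of matrices fixes the angle of a family of slits in the half-plane. The conformal map that makes these slits horizontal gives the rate of decay and the frequencies of the oscillations. Each interval away from the origin contributes one Widom--Dyson constant. The rest of the constant term consists of the determinant $\mathfrak D$ and of local factors at the tips and at the origin.

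Two questions are not settled here. We have not evaluated the one-interval constant $C_\nu$ outside the families treated in \cite{CLM1,CLM2}. This does not affect Ginibre products, Wright's kernel, or sets $J$ away from the origin. Also, the geometric quantities in Theorem \ref{Main} make sense for any angle $\alpha$, which suggests the same formula for Wright's kernel with an irrational parameter. Our proof uses the finite order of equation \eqref{ode} and does not cover that case.

\end{document}
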